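\documentclass[10pt,english,reqno]{amsart}
\usepackage[mathscr]{euscript}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\op}{\operatorname}
\newcommand{\Spec}{\op{Spec}}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\sHom}{\underline{\op{Hom}}}
\newcommand{\Coh}{\op{Coh}}
\newcommand{\Fr}{\op{Fr}}
\newcommand{\Sol}{\op{Sol}}
\newcommand{\Inf}{\op{Inf}}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\sD}{\mathscr D}
\newcommand{\sF}{\mathscr F}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\sO}{\mathscr O}
\newcommand{\sP}{\mathscr P}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{The $p$-torsion Artin reciprocity functor and the Lang isogeny}
\author{Claude}
\date{Autonomous unpublished manuscript}

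\begin{document}

\begin{abstract}
To a pointed curve $X$ over $\Fq$, Y.~Zhao attached a $p$-torsion Artin reciprocity functor $\mathbb L_n$, with values in \'etale $W_n(\Fq)$-sheaves on the Jacobian. He showed that it is fully faithful exactly when the Hasse--Witt matrix of $X$ is nilpotent. We give a short proof of this theorem. Up to duality and a shift, $\mathbb L_n$ is the functor which views a representation of the Galois group of the Lang cover as a local system. The theorem then follows from one adjunction and the Artin--Schreier sequence.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Results of this paper}

\subsubsection{}
Consider a curve $X$ over a finite field $\Fq$ of characteristic $p$. We take it to be smooth, proper and geometrically connected, with a chosen rational point. Its Jacobian $J$ has dimension $g$. Lang's approach to unramified class field theory \cite{La56, Se88} rests on the isogeny
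$$
\ell := \Fr - \op{id} : J \rightarrow J,
$$
which is a Galois \'etale cover with group $\Gamma := J(\Fq)$. Through it, each character of $\Gamma$ becomes a local system on $J$.

\subsubsection{}
Zhao \cite{Zh} obtained a categorical form of reciprocity with $p$-torsion coefficients by another route. Put $W := W_n(\Fq)$ and choose a smooth lift $X_n$ of $X$ over $W$. Combining the Fourier--Mukai--Laumon transform \cite{Lau96} with the Riemann--Hilbert correspondence of Emerton--Kisin \cite{EK04}, he defines a functor:
$$
\mathbb L_n : \Coh(Y)^{\op{id}}_{\circ} \rightarrow W\textnormal{-Shv}_c(J)^{\op{op}}.
$$
The scheme $Y$, denoted by $\widetilde{\op{Jac}}{}_n^{\natural}$ in \emph{op.cit.}, parametrizes rigidified degree-$0$ line bundles with connection on $X_n$ which are fixed by Frobenius pullback. An object of the source is a bounded coherent complex on $Y$, of finite Tor-dimension over $W$, together with an automorphism. The target consists of constructible complexes of \'etale $W$-sheaves. We shall reprove the main theorem of \cite{Zh}, for every $q$, $n$ and $X_n$.

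\begin{thm*}[Zhao]
These two conditions are equivalent:
\begin{enumerate}[(a)]
	\item $\mathbb L_n$ is fully faithful;
	\item Frobenius acts nilpotently on $\op H^1(X, \sO_X)$.
\end{enumerate}
\end{thm*}

\subsubsection{}
The original proof uses that both transforms are equivalences, in order to move the question to the universal additive extension containing $Y$. There it is treated by a general comparison of geometric and categorical fixed points \cite[Proposition 3.3]{Zh}. This involves the conormal bundle of $Y$, its Koszul complex, a nilpotence lemma in commutative algebra, and a generation argument for lax fixed points.\footnote{We neither use nor reprove that comparison. Over a general Noetherian ring its necessity half needs care: multiplication by $p$ on $\mathbb Z_p$ satisfies the hypothesis of \cite[Lemma 3.5]{Zh}, by Nakayama's lemma, and is not nilpotent. This does not affect the Theorem, where $Y$ is Artinian.}

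\subsubsection{}
We compute the functor instead. Let $\Pi := \Gamma \times \op{Gal}(\overline{\mathbb F}_q/\Fq)$ be the group of the cover
$$
\pi : \overline J \rightarrow J \xrightarrow{\ell} J, \qquad \overline J := J \otimes_{\Fq} \overline{\mathbb F}_q.
$$
Descent along $\pi$ turns a representation $M$ of $\Pi$ into a sheaf $\Inf(M)$ on $J$, its \emph{inflation}. We show that $Y = \Spec W[\Gamma]$, that the source of $\mathbb L_n$ is a derived category of representations of $\Pi$, and that:
$$
\mathbb L_n(M) \cong \Inf(M)^{\vee}[g].
$$
Inflation is fully faithful precisely when the covering space $\overline J$ has no higher cohomology with coefficients in $W$. By Artin--Schreier theory, this is condition (b).

The argument takes only the definition of $\mathbb L_n$ from \cite{Zh}. It does not use that either transform is an equivalence, and it needs none of the fixed point analysis above.

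\subsubsection{}
The individual ingredients are classical. Modulo $p$, the description of $Y$ is the duality between kernels of dual isogenies \cite[\S15]{Mu70}. Zhao already uses the Lang isogeny to see that $Y$ is finite, and he relates $Y$ to deformations of characters \cite[Lemmas 2.2 and 2.5]{Zh}. The passage from a local system $K$ to the crystal $K\otimes\sO$ is due to Katz \cite[\S4.1]{Ka73}. For the sheaves that we need, Lemma \ref{lem-sol} is a basic case of the theory of \cite{EK04}; we include a direct proof. Compatible normal bases go back to Lenstra \cite{Le85}, and the final adjunction is the one behind the usual $K(\pi,1)$ criterion (see \cite[\S3]{Ac15}). Coherent sheaves on spaces of characters are also matched with representations in the categorical local Langlands correspondence for tori \cite{Fu25}. Our contribution is the formula for $\mathbb L_n$ and the resulting proof.

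\subsection{Organization}

\subsubsection{}
Section \ref{sec-functor} recalls the definition of $\mathbb L_n$. Section \ref{sec-lang} identifies it with the dual of inflation (Proposition \ref{prop-formula}). The Theorem is deduced in Section \ref{sec-criterion}.

\subsection{Notations}

\subsubsection{}
We write $A$ for the Jacobian of $X_n$, an abelian scheme over $W$ with special fiber $J$. The \'etale sites of $A$ and $J$ are identified, and $\sO$ means $\sO_A$. The symbol $\Fr$ refers to the $q$th power Frobenius. Unlabeled products and tensor products are taken over $W$, and ``finite'' modules have finite cardinality.

\subsubsection{}
As in \cite{Zh}, derived categories are stable $\infty$-categories. This matters only for the meaning of an object with an automorphism, which is a functor out of $B\mathbb Z$. For a complex $K$ of \'etale $W$-sheaves, we set $K^{\vee} := R\sHom_W(K, W)$.

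\medskip

\section{The reciprocity functor}
\label{sec-functor}

This section sets up the solution functor, evaluates it on crystals of the form $K\otimes\sO$, and records the formula which defines $\mathbb L_n$.

\subsection{The solution functor}

\subsubsection{}
Let $\sD$ be the ring of $W$-linear differential operators on $A$. A $\sD$-module $\sM$ with a map $\Fr^*\sM\rightarrow\sM$ is the same as a module over the ring $\sD_F$ of \cite[\S13.3]{EK04}. It is called \emph{unit} if this map is invertible. Locally, one may choose a lift $F : \sO\rightarrow\sO$ of Frobenius, and then
$$
\sD_F = \bigoplus_{r\ge 0} \sO F^r \sD,
$$
with multiplication given by composition of operators on $\sO$. Working on the \'etale site, one puts:
$$
\Sol(\sM) := R\sHom_{\sD_F}(\sM, \sO)[g].
$$

\subsubsection{}
For an \'etale $W$-sheaf $K$, we let $\sD_F$ act on $K\otimes\sO$ through the second factor.

\begin{lem}
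\label{lem-sol}
For bounded complexes $K$, there is a natural isomorphism $\Sol(K\otimes\sO) \cong K^{\vee}[g]$.
\end{lem}
\begin{proof}
Since $\sO$ is flat over $W$, adjunction gives:
$$
R\sHom_{\sD_F}(K\otimes\sO, \sO) \cong R\sHom_W(K, R\sHom_{\sD_F}(\sO, \sO)).
$$
So we need $W\rightarrow R\sHom_{\sD_F}(\sO,\sO)$ to be an isomorphism. This is a local question, and we choose a lift $F$. We claim that the following sequence is exact:
$$
0 \rightarrow \sD_F \xrightarrow{\;Q\,\mapsto\, Q\cdot(1-F)\;} \sD_F \xrightarrow{\;Q\,\mapsto\, Q(1)\;} \sO \rightarrow 0.
$$
Exactness on the right is clear, and on the left it follows from the grading. For the middle, note that $F\otimes F$ maps the ideal $I$ of the diagonal into $I^q + pI$. Hence a given $P\in\sD$ commutes with all functions in the image of $F^s$ once $s$ is large, so that $PF^s = P(1)F^s$. For any $Q\in\sD_F$ and large $s$, we therefore have $QF^s = \sum_r a_rF^{r+s}$ with $a_r\in\sO$. Modulo $\sD_F\cdot(1-F)$, this gives $Q\equiv QF^s\equiv\sum_r a_r = Q(1)$, as claimed.

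Thus $R\sHom_{\sD_F}(\sO,\sO)$ is the complex $1-F:\sO\rightarrow\sO$. Finally, $0\rightarrow W\rightarrow\sO\xrightarrow{1-F}\sO\rightarrow 0$ is exact, because its terms are flat over $W$ and its reduction mod $p$ is the Artin--Schreier sequence.
\end{proof}

\subsection{Definition of $\mathbb L_n$}

\subsubsection{}
Let $\widetilde A^{\vee}$ be the scheme whose $S$-points are line bundles $\sL\in A^{\vee}(S)$ on $S\times A$, rigidified along the origin and endowed with an integrable connection relative to $S$. The pullbacks of such a connection along local lifts of Frobenius glue \cite[\S2]{Be00}, giving an endomorphism $\op{Ver}$ of $\widetilde A^{\vee}$.\footnote{If $p=2$ and $n>1$, the gluing calls for quasi-nilpotent connections. One may then read $\widetilde A^{\vee}$ as its completion along the locus where the $p$-curvature vanishes mod $p$. Frobenius pullbacks lie in this locus, and nothing below changes.} Following \cite[\S2.1]{Zh}, we use the self-duality of the Jacobian to view $Y$ as the fixed locus of $\op{Ver}$.

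The universal line bundle $\sP$ on $Y\times A$ carries a connection along $A$ and a horizontal isomorphism $\phi:\Fr^*\sP\xrightarrow{\sim}\sP$, normalized by the rigidification.

\subsubsection{}
The construction in \cite[\S2.4]{Zh} pushes an object $(\sF,\alpha)\in\Coh(Y)^{\op{id}}_{\circ}$ forward to $\widetilde A^{\vee}$, applies the integral transform with the universal kernel, and takes solutions. By the projection formula, the first two steps amount to the transform with kernel $\sP$. That is:
\begin{equation}
\label{eq-definition}
\mathbb L_n(\sF,\alpha) = \Sol(\sM), \qquad \sM := R\op{pr}_{A*}(\op{pr}_Y^*\sF\otimes_{\sO_{Y\times A}}\sP).
\end{equation}
Here $\sM$ has the connection coming from $\sP$ and the Frobenius structure $\alpha^{-1}\otimes\phi$. (Using $\alpha$ instead would change $\mathbb L_n$ by an autoequivalence of its source.) To apply $\Sol$, the definition replaces $\sM$ by the essentially unique complex of unit $\sD_F$-modules with this connection and Frobenius structure. We shall write that complex down explicitly.

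\medskip

\section{The Lang cover}
\label{sec-lang}

We now express the scheme $Y$, the source of $\mathbb L_n$, and the functor itself in terms of the Lang isogeny.

\subsection{The fixed locus}

\subsubsection{}
Put $\Lambda := W[\Gamma]$, and let $A'\rightarrow A$ be the \'etale $\Gamma$-cover which lifts $\ell$. For a $\Lambda$-module $M$, the sheaf $M\otimes\sO_{A'}$ with the diagonal $\Gamma$-action descends to a sheaf $(M\otimes\sO_{A'})^{\Gamma}$ on $A$. The latter inherits a connection and a Frobenius structure from $\sO_{A'}$.

\begin{lem}
\label{lem-fixed-locus}
There is an isomorphism $\Spec\Lambda\xrightarrow{\sim}Y$ under which $\sP$, with its connection and Frobenius structure, becomes $(\Lambda\otimes\sO_{A'})^{\Gamma}$.
\end{lem}
\begin{proof}
The sheaf $(\Lambda\otimes\sO_{A'})^{\Gamma}$ is a line bundle on $\Spec\Lambda\times A$. It is rigidified by the point of $A'$ over the origin which lifts $0\in J$. Its $|\Gamma|$th power is trivial, so it defines a point of $A^{\vee}$ (torsion line bundles on an abelian variety lie in $\op{Pic}^0$ \cite[\S8]{Mu70}). With its connection and Frobenius structure, it is classified by a morphism $c:\Spec\Lambda\rightarrow Y$.

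Let $S$ be an $\Fq$-scheme. Since $d\Fr = 0$, the connection on $\Fr^*(\sL,\nabla)$ does not depend on $\nabla$. Since rigidified line bundles have no nontrivial automorphisms, forgetting $\nabla$ gives:
$$
Y(S) = \{\sL\in J^{\vee}(S) : \Fr^*\sL\cong\sL\} = \{\sL\in J^{\vee}(S) : \ell^*\sL\text{ is trivial}\}.
$$
The second equality holds because $\sL$ is multiplicative, so that $\ell^*\sL\cong\Fr^*\sL\otimes\sL^{-1}$. By descent, a rigidified line bundle trivialized by $\ell$ is the same as a character of $\Gamma$ with values in $\op H^0(S\times J,\sO_{S\times J})^{\times} = \op H^0(S,\sO_S)^{\times}$, that is, an $S$-point of $\Spec\Lambda$. This says that $c$ is an isomorphism mod $p$.

As $p$ is nilpotent, $Y$ is affine and $c^*:\op H^0(Y,\sO_Y)\rightarrow\Lambda$ is surjective. As $\Lambda$ is free over $W$, this surjection splits $W$-linearly. Its kernel therefore vanishes mod $p$, and hence vanishes.
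\end{proof}

\begin{rem}
In particular $Y$ has dimension $0$. It is locally cut out by $2g$ equations in the Cohen--Macaulay scheme $\widetilde A^{\vee}$ of dimension $2g$. So it agrees with the derived fixed locus, which is how it is introduced in \cite{Zh}.
\end{rem}

\subsection{The source category}

\subsubsection{}
Let $\sigma\in\op{Gal}(\overline{\mathbb F}_q/\Fq)\subset\Pi$ be the arithmetic Frobenius. Denote by $D^+(\Pi)$ the bounded below derived category of discrete $W[\Pi]$-modules. Its full subcategory $D(\Pi)_{\circ}$ consists of the bounded complexes with finite cohomology and finite Tor-dimension over $W$.

\begin{lem}
\label{lem-source}
The functor $M\mapsto(M,\sigma)$ is an equivalence $D(\Pi)_{\circ}\xrightarrow{\sim}\Coh(Y)^{\op{id}}_{\circ}$.
\end{lem}
\begin{proof}
By Lemma \ref{lem-fixed-locus}, a quasi-coherent complex on $Y$ with an automorphism is an object of the derived category of $R := \Lambda[t^{\pm1}]$. Setting $t=\sigma$ identifies discrete $W[\Pi]$-modules with the $R$-modules which are unions of finite submodules. The ring $R$ is Noetherian and its maximal ideals have finite index, so these are the modules whose associated primes are all maximal. They form a Serre subcategory. It is stable under injective hulls, because an essential extension has the same associated primes.

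For any Serre subcategory $\mathscr B\subset\mathscr A$ whose objects embed in injectives of $\mathscr A$ lying in $\mathscr B$, the category $D^+(\mathscr B)$ is the full subcategory of $D^+(\mathscr A)$ of complexes with cohomology in $\mathscr B$ \cite[I.4.8]{Ha66}. Apply this to $R$-modules and impose the finiteness conditions on both sides.
\end{proof}

\subsection{The functor}

\subsubsection{}
For a discrete $W[\Pi]$-module $M$, recall that $\Inf(M)$ is the \'etale sheaf on $J$ obtained by descending the constant sheaf $M$ along $\pi$. The functor $\Inf$ is exact.

\begin{prop}
\label{prop-formula}
For $M\in D(\Pi)_{\circ}$, there is a natural isomorphism $\mathbb L_n(M,\sigma)\cong\Inf(M)^{\vee}[g]$.
\end{prop}
\begin{proof}
Put $\overline W := W_n(\overline{\mathbb F}_q)$. By the normal basis theorem and Nakayama's lemma, $W_n(\mathbb F_{q^m})$ is free of rank one over $W[\mathbb Z/m]$. The sets of generators are finite and nonempty, and trace maps take generators to generators. We may thus choose generators $\theta_m$, for all $m\ge1$, which are compatible under the traces. For a discrete $W[\Pi]$-module $M$, define:
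\begin{equation}
\label{eq-normal-basis}
M\rightarrow(M\otimes\overline W)^{\sigma},\qquad x\mapsto\sum_{i\in\mathbb Z/m}\sigma^ix\otimes\sigma^i\theta_m\quad\text{whenever }\sigma^mx=x.
\end{equation}
This does not depend on $m$, and it is bijective because the $\sigma^i\theta_m$ form a basis. It is natural in $M$ and $\Gamma$-equivariant, and it carries $\sigma^{-1}$ to $1\otimes\sigma$.

The cover $\pi$ lifts to $\Spec\overline W\times A'\rightarrow A$. Descending in two steps, we find:
\begin{align*}
\Inf(M)\otimes\sO &= (M\otimes\overline W\otimes\sO_{A'})^{\Pi} = \big((M\otimes\overline W)^{\sigma}\otimes\sO_{A'}\big)^{\Gamma}\\
&\cong (M\otimes\sO_{A'})^{\Gamma} = M\otimes_{\Lambda}\sP.
\end{align*}
The second line uses \eqref{eq-normal-basis} and then Lemma \ref{lem-fixed-locus}. All connections come from $\sO_{A'}$, so these identifications are horizontal. Locally, Frobenius acts on the first line as $1\otimes\sigma\otimes F$. It therefore acts on $M\otimes_{\Lambda}\sP$ as $\sigma^{-1}\otimes\phi$.

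Now apply this term by term to a bounded complex $M$. Since $\sP$ is flat over $\Lambda$, the object $\sM$ in \eqref{eq-definition} is $M\otimes_{\Lambda}\sP$. We have just shown that it underlies the complex of unit $\sD_F$-modules $\Inf(M)\otimes\sO$, naturally in $M$. Lemma \ref{lem-sol} finishes the proof.
\end{proof}

\medskip

\section{Criterion of full faithfulness}
\label{sec-criterion}

It remains to decide when inflation is fully faithful. The answer is read off from the cohomology of $\overline J$.

\subsection{Main result}

\subsubsection{}
We restate the Theorem of the introduction.

\begin{thm}
\label{thm-main}
These two conditions are equivalent:
\begin{enumerate}[(a)]
	\item $\mathbb L_n$ is fully faithful;
	\item Frobenius acts nilpotently on $\op H^1(X,\sO_X)$.
\end{enumerate}
\end{thm}

\subsection{Reduction}

\subsubsection{}
Condition (b) has the following well-known \'etale meaning.

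\begin{lem}
\label{lem-artin-schreier}
If \textup{(b)} holds, then $\op H^i(\overline J,N)=0$ for every finite $W$-module $N$ and every $i>0$. If \textup{(b)} fails, then $\op H^1(\overline J,W)\neq0$.
\end{lem}
\begin{proof}
A finite-dimensional $\overline{\mathbb F}_q$-vector space with a $p$-linear endomorphism $f$ is the direct sum of a stable subspace where $f$ is nilpotent and a subspace with an $f$-fixed basis \cite[\S14]{Mu70}. Thus $1-f$ is surjective, and it is injective exactly when $f$ is nilpotent. By the Artin--Schreier sequence, $\op H^i(\overline J,\mathbb F_p)$ vanishes if and only if Frobenius is nilpotent on $\op H^i(J,\sO_J)$. (The $p$th and $q$th power maps are nilpotent together.)

Cup product and the Abel--Jacobi map give isomorphisms $\op H^i(J,\sO_J)\cong\bigwedge^i\op H^1(X,\sO_X)$ \cite[Ch.~VII, \S4]{Se88}, which commute with Frobenius. So under (b), $\op H^i(\overline J,\mathbb F_p)=0$ for all $i>0$, and the first claim follows by d\'evissage. If (b) fails, then $\op H^1(\overline J,\mathbb F_p)\neq0$. This group embeds in $\op H^1(\overline J,W)=\Hom_{\op{cont}}(\pi_1(\overline J),W)$.
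\end{proof}

\subsubsection{}
Since $W$ is self-injective, $K\mapsto K^{\vee}$ is an anti-involution on bounded complexes with finite locally constant cohomology sheaves. By Lemma \ref{lem-source} and Proposition \ref{prop-formula}, condition (a) therefore says that $\Inf$ is fully faithful on $D(\Pi)_{\circ}$.

The exact functor $\Inf$ has right adjoint $K\mapsto\op H^0(\overline J,\pi^*K)$, whose derived functors are $\op H^i(\overline J,\pi^*K)$. This yields the Hochschild--Serre isomorphism:
$$
R\Hom_J(\Inf(M),\Inf(N))\cong R\Hom_{\Pi}(M,R\Gamma(\overline J,N)).
$$
Let $C(N)\in D^+(\Pi)$ be the cone of the unit $N\rightarrow R\Gamma(\overline J,N)$. Then (a) is equivalent to:
\begin{equation}
\label{eq-criterion}
R\Hom_{\Pi}(M,C(N))=0\quad\text{for all }M,N\in D(\Pi)_{\circ}.
\end{equation}
As $\overline J$ is connected, for a module $N$ the complex $C(N)$ lives in degrees $i\ge1$, where its cohomology is $\op H^i(\overline J,N)$.

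\subsection{Proof of Theorem \ref{thm-main}}

\subsubsection{}
Suppose that (b) holds. By Lemma \ref{lem-artin-schreier}, $C(N)=0$ for each finite module $N$, and hence for each bounded complex with finite cohomology. This gives \eqref{eq-criterion}.

\subsubsection{}
Suppose that (b) fails. By Lemma \ref{lem-artin-schreier}, the discrete $\Pi$-module $\op H^1(\overline J,W)$ has a nonzero element. It is fixed by some open subgroup $U\subset\Pi$, so it defines a nonzero map out of $M:=W[\Pi/U]$. Consequently:
$$
\op H^1R\Hom_{\Pi}(M,C(W))=\Hom_{\Pi}(M,\op H^1(\overline J,W))\neq0.
$$
Both $M$ and the trivial module $W$ are finite and free over $W$, so they belong to $D(\Pi)_{\circ}$. Thus \eqref{eq-criterion} fails. \qed

\begin{rem}
The curve enters only through the isomorphism $\op H^1(J,\sO_J)\cong\op H^1(X,\sO_X)$. For any abelian scheme over $W$, the same proof shows that the functor \eqref{eq-definition} is fully faithful if and only if the special fiber has $p$-rank zero. Proposition \ref{prop-formula} also shows that $\mathbb L_n$ is independent of the lift $X_n$, up to equivalence.
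\end{rem}

\begin{thebibliography}{Lau96}

\bibitem[Ac15]{Ac15}
P.~Achinger, \emph{$K(\pi,1)$-neighborhoods and comparison theorems}, Compos. Math. \textbf{151} (2015); arXiv:1407.0337.

\bibitem[Be00]{Be00}
P.~Berthelot, \emph{$\mathscr D$-modules arithm\'etiques II. Descente par Frobenius}, M\'em. Soc. Math. Fr. \textbf{81} (2000).

\bibitem[EK04]{EK04}
M.~Emerton and M.~Kisin, \emph{The Riemann--Hilbert correspondence for unit $F$-crystals}, Ast\'erisque \textbf{293} (2004).

\bibitem[Fu25]{Fu25}
R.~Fu, \emph{Two categorifications of the local Langlands correspondence for tori}, arXiv:2511.07478.

\bibitem[Ha66]{Ha66}
R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. \textbf{20}, Springer, 1966.

\bibitem[Ka73]{Ka73}
N.~Katz, \emph{$p$-adic properties of modular schemes and modular forms}, in: Modular functions of one variable III, Lecture Notes in Math. \textbf{350}, Springer, 1973, 69--190.

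\bibitem[La56]{La56}
S.~Lang, \emph{Unramified class field theory over function fields in several variables}, Ann. of Math. \textbf{64} (1956), 285--325.

\bibitem[Lau96]{Lau96}
G.~Laumon, \emph{Transformation de Fourier g\'en\'eralis\'ee}, arXiv:alg-geom/9603004.

\bibitem[Le85]{Le85}
H.~W.~Lenstra, Jr., \emph{A normal basis theorem for infinite Galois extensions}, Indag. Math. \textbf{47} (1985), 221--228.

\bibitem[Mu70]{Mu70}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Se88]{Se88}
J.-P.~Serre, \emph{Algebraic groups and class fields}, Graduate Texts in Math. \textbf{117}, Springer, 1988.

\bibitem[Zh]{Zh}
Y.~Zhao, \emph{$p$-torsion \'etale sheaves on the Jacobian of a curve}, arXiv:1909.12462 (2019); numbering follows the version of November 5, 2021.

\end{thebibliography}

\end{document}
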